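\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FDP}{\overline{\mathrm{FDP}}}
\newcommand{\FDR}{\mathrm{FDR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{False discovery rate control with running maxima of e-processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

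\begin{document}
\maketitle

\begin{abstract}
The e-BH procedure of Wang and Ramdas controls the false discovery rate (FDR) for arbitrarily dependent e-values, and hence for e-processes read at stopping times. We prove a stronger FDR inequality, which contains their bound and covers e-processes read at times chosen in hindsight, such as the times of their maxima. Existing guarantees for this problem pay the Benjamini--Yekutieli factor $\log K$ for $K$ hypotheses, or shrink the maxima with an adjuster. We show that for e-processes in a common filtration, under any dependence, the correct factor is of order $\log\log K$. We determine the worst-case FDR up to universal constants for every level and every $K$, and we find its exact asymptotics. We also give a correction that does not depend on $K$: a maximum $x$ may be replaced by a multiple of $x/\log\log x$. No adjuster attains this order of growth, and no larger order is valid.
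\end{abstract}

\section{Introduction}

This paper concerns the false discovery rate (FDR) of \citet{BH95} when the evidence against each hypothesis accumulates over time. Our starting point is the main theorem of \citet{WR22}: at level $\alpha$, the e-BH procedure has FDR at most $\alpha K_0/K$ whatever the dependence among the e-values.

We fix some notation. The hypotheses are indexed by $\cK=\{1,\dots,K\}$, and $\p$ is the true distribution. The true nulls form an unknown set $\cN\subseteq\cK$ of size $K_0$. The false discovery proportion (FDP) of a rejection set $R$ is $|R\cap\cN|/(|R|\vee1)$, and its expectation is the FDR. We write $\ell_K=\sum_{k=1}^K1/k$, and we use ``increasing'' in the weak sense.

All processes are adapted to one filtration $(\cF_t)_{t=0}^n$. None of our bounds depends on the horizon $n$, and Section~\ref{sec:remarks} treats $n=\infty$. Hypothesis $k$ comes with a $[0,\infty]$-valued process $(E_{k,t})_{t=0}^n$. We say that these are \emph{e-processes} if $\E[E_{k,\tau}]\le1$ for every $k\in\cN$ and every stopping time $\tau\le n$. Nothing is assumed about the dependence across $k$, or about the non-null processes. The running maxima are
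\[
E_k^*=\max_{0\le t\le n}E_{k,t},\qquad \mathbf E^*=(E_1^*,\dots,E_K^*).
\]
Our bounds are expressed through the function
\begin{equation}\label{eq:h}
h(s)=\int_0^1\min\{1,s/v\}\d v=
\begin{cases}s(1+\log(1/s)),&0<s\le1,\\ 1,&s\ge1,\end{cases}
\end{equation}
with $h(0)=0$. It is continuous, increasing and concave. In particular, $h(cs)\le ch(s)$ for $c\ge1$.

\subsection*{A short overview of the results}

Applied to $\mathbf E^*$, the analysis of \citet{WR22} bounds the FDR of e-BH by $\alpha\ell_KK_0/K$. This is the bound of \citet{BY01} (BY) for the p-values $1/E_k^*$, and it is sharp for general p-values. Our main finding is that
\begin{quote}
for running maxima of arbitrarily dependent e-processes, the factor $\log K$ can be replaced by a factor of order $\log\log K$, and by nothing smaller.
\end{quote}
Theorem~\ref{th:main} is the underlying inequality. It has a free parameter $\lambda\ge0$, and $\lambda=0$ gives the guarantee of Wang and Ramdas under arbitrary dependence. Theorem~\ref{th:sharp} shows that the optimized bound is asymptotically exact. For example, at level $c/\log\log K$ the worst-case FDR converges to $h(c)$. Theorem~\ref{th:free} gives a correction that is free of $K$, and Proposition~\ref{prop:free} shows that its order is optimal. Proposition~\ref{prop:p} shows that no procedure valid for arbitrary p-values can always match the resulting discoveries.

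The improvement is in the order of dependence on $K$, and its numerical size is discussed in Section~\ref{sec:remarks}. We do not address the stronger boosting that Wang and Ramdas obtain under positive dependence. Proofs not given in the text are in Appendix~\ref{app}.

\section{Why look back at an e-process?}\label{sec:why}

There are three reasons to study e-BH for values other than stopped ones.

\begin{enumerate}
\item \textbf{The static problem is well understood.} When only $K$ e-values are observed, e-BH has been improved by randomization \citep{XR23,BR26}, by closure \citep{X25} and by anchoring \citep{R26}. \citet{SW26} proved that closed e-BH is admissible among deterministic procedures, at least for $\alpha<1/2$. To go further one needs more information, and in a sequential experiment the past of each process is the obvious candidate.

\item \textbf{Evidence can be lost.} The e-BH procedure is valid at stopping times of the common filtration; \citet{WDR25} explain why that filtration matters. However, further sampling may undo a discovery. \citet{TGH25} therefore argued that multiple testing should be based on running maxima. They also gave a numerical example with $K=2$ in which e-BH on the maxima has FDR about $1.08\alpha$, so some correction is needed.

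\item \textbf{The known corrections use only marginal information.} By Ville's inequality, $1/E_k^*$ is a p-value. One may thus apply BY, as \citet{WR22} do in their financial example, or the closed BY procedure of \citet{X25}. One may also replace $E_k^*$ by $f(E_k^*\vee1)$ for an \emph{adjuster} $f$, that is, an increasing function $f\ge0$ with
\begin{equation}\label{eq:adj}
\int_1^\infty f(x)x^{-2}\d x\le1
\end{equation}
\citep{D11,SSVV11}. \citet{TGH25} feed the adjusted maxima to e-BH, and \citet{H26} feeds them to closed e-BH. To our knowledge, these are the best guarantees available for running maxima under arbitrary dependence. All of them remain valid for arbitrary p-values.
\end{enumerate}

A common filtration constrains the joint law of the maxima, because the average of the null e-processes is again an e-process. We exploit this constraint.

\section{Recap: the e-BH procedure}

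Let $\alpha\in(0,1)$ and $\mathbf e\in[0,\infty]^K$. A nonempty set $R\subseteq\cK$ is \emph{self-consistent} at level $\alpha$ if $e_k\ge K/(\alpha|R|)$ for all $k\in R$ \citep{BR08,WR22}. The e-BH procedure $\cG(\alpha)$ rejects the union of all such sets, which is itself self-consistent when nonempty. We will bound the quantity
\[
\FDP_\alpha(\mathbf e)=\max\left\{\frac{|R\cap\cN|}{|R|}: R\text{ is self-consistent at level $\alpha$ for }\mathbf e\right\},
\]
where $\max\varnothing=0$. It is increasing in $\mathbf e$ and in $\alpha$. Hence $\FDP_\alpha(\mathbf E^*)$ bounds the FDP of $\cG(\alpha)$ applied to $(E_{1,\rho_1},\dots,E_{K,\rho_K})$ for \emph{arbitrary} random times $\rho_1,\dots,\rho_K$.

Let $T(x)$ be the largest element of $\{0\}\cup\{K/r:r\in\cK\}$ that does not exceed $x$.

\begin{theorem}[\citealp{WR22}]\label{th:WR}
For any $[0,\infty]$-valued random variables $E_1',\dots,E_K'$, the FDR of $\cG(\alpha)$ applied to them is at most
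\[
\frac1K\sum_{k\in\cN}\E[T(\alpha E_k')].
\]
In particular, it is at most $\alpha K_0/K$ for e-values, and for boosted e-values, meaning variables with $\E[T(\alpha E_k')]\le\alpha$ for $k\in\cN$.
\end{theorem}

\section{The look-back e-BH procedure}

For $u\in(0,1)$ let $\kappa(u)=\log(1/u)/(1-u)$. Note that $\kappa(u)\ge1$, and $\kappa(u)\to1$ as $u\uparrow1$. For $\beta\ge0$ define
\begin{equation}\label{eq:B}
B_K(\beta)=\inf_{\lambda\ge0,\ u\in(0,1)}\left\{h\big(\kappa(u)\lambda\beta\big)+\frac{\ee^{-\lambda}}{1-u}\,\beta\ell_K\right\}.
\end{equation}
The function $B_K$ is increasing and concave, and hence continuous on $(0,\infty)$. It satisfies
\[
\min\{1,\beta\}\le B_K(\beta)\le\beta\ell_K.
\]
The lower bound follows from $h(s)\ge\min\{1,s\}$ and $\lambda+\ee^{-\lambda}\ge1$. The upper bound follows from $\lambda=0$ and $u\downarrow0$.

Given a target level $\alpha\in(0,1)$, the \emph{look-back e-BH procedure} has two steps.
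\begin{enumerate}
\item Compute $\beta_K(\alpha)=\max\{\beta:B_K(\beta)\le\alpha\}$, which lies in $[\alpha/\ell_K,\alpha]$.
\item Apply $\cG(\beta_K(\alpha))$ to $\mathbf E^*$.
\end{enumerate}
This procedure rejects everything that BY rejects from the p-values $1/E_k^*$. Its rejection set can only grow as more data arrive.

\section{The FDR guarantee of look-back e-BH}

Our main result, like Theorem~\ref{th:WR}, applies to arbitrary nonnegative inputs. It therefore covers boosted and weighted processes as well.

\begin{theorem}\label{th:main}
Let $(E_{k,t})_{t=0}^n$, $k\in\cK$, be any adapted $[0,\infty]$-valued processes, and let $\alpha\in(0,1)$. Define
\[
a=\frac1K\sum_{k\in\cN}\sup_\tau\E[T(\alpha E_{k,\tau})]
\qquad\text{and}\qquad
y=\frac1K\sum_{k\in\cN}\E[T(\alpha E_k^*)],
\]
where $\tau$ ranges over stopping times. For all $\lambda\ge0$, $u\in(0,1)$ and $\gamma\in(0,1]$,
\begin{align}
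\E\big[\FDP_\alpha(\mathbf E^*)\big]&\le h\big(\kappa(u)\lambda a\big)+\frac{\ee^{-\lambda}}{1-u}\,y,\label{eq:main}\\
\p\big(\FDP_\alpha(\mathbf E^*)\ge\gamma\big)&\le\frac1\gamma\left(\frac{\lambda a}{u}+\frac{\ee^{-\lambda}}{1-h(u)}\,y\right).\label{eq:tail}
\end{align}
Moreover, $y\le a\ell_K$. In particular, for arbitrarily dependent e-processes,
\begin{equation}\label{eq:eproc}
\E\big[\FDP_\alpha(\mathbf E^*)\big]\le B_K(\alpha K_0/K),
\end{equation}
and the look-back e-BH procedure has FDR at most its target level.
\end{theorem}

Taking $\lambda=0$ and $u\downarrow0$ in \eqref{eq:main} gives the bound $y$, which is Theorem~\ref{th:WR}. The ratio $y/a$ measures the advantage of hindsight over stopping. Theorem~\ref{th:WR} pays for this ratio linearly. With $\lambda=\log(y/a)$ and $u=1/2$, the bound \eqref{eq:main} is at most $h(2a\log(y/a))+2a$, so it pays only logarithmically. The proof is in Section~\ref{sec:proof}.

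\subsection{A correction that does not depend on $K$}

Write $\log^+x=\log(x\vee1)$ and define
\[
\phi(x)=\frac{x}{\log(\ee+\log^+x)},\qquad\phi(\infty)=\infty.
\]
This function is continuous and strictly increasing, with $\phi(1)=1$.

\begin{theorem}\label{th:free}
Let $\mathbf E^*$ be the running maxima of arbitrarily dependent e-processes, and let $E_1',\dots,E_K'$ be any $[0,\infty]$-valued random variables. For $\delta\in(0,1]$, put $\widetilde E_k=\max\{E_k',\delta\phi(E_k^*)\}$. Then, for every $K$ and every $\alpha\in(0,1)$,
\[
\E\big[\FDP_\alpha(\widetilde{\mathbf E})\big]\le\frac1K\sum_{k\in\cN}\E[T(\alpha E_k')]+5h\!\left(\delta\alpha\frac{K_0}{K}\right).
\]
\end{theorem}

Thus the inputs in Theorem~\ref{th:WR} can be raised to $\delta\phi(E_k^*)$ at a cost that vanishes with $\delta$, uniformly in $K$. This does not follow from the usual e-value argument: since $\int_1^\infty\phi(x)x^{-2}\d x=\infty$, no positive multiple of $\phi$ is an adjuster.

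\begin{example}[A uniform improvement of adjusted e-BH]\label{ex:adj}
Let $f$ be an adjuster whose values on some nondegenerate interval lie in $(0,1/\alpha)$. This holds for both adjusters used by \citet{TGH25}, namely $\sqrt x-1$ and $(x-1-\log x)/\log^2x$. Then
\[
\eta=1-\int_1^\infty f(x)\id_{\{f(x)\ge1/\alpha\}}x^{-2}\d x>0.
\]
Take $E_k'=f(E_k^*\vee1)$. Ville's inequality and $T(x)\le x\id_{\{x\ge1\}}$ give $\E[T(\alpha E_k')]\le(1-\eta)\alpha$ for $k\in\cN$. Choose $\delta\in(0,1]$ with $5h(\delta\alpha)\le\eta\alpha$. By Theorem~\ref{th:free}, e-BH with $\max\{f,\delta\phi\}$ in place of $f$ has FDR at most $\alpha$ for every $K$, and it keeps every discovery of adjusted e-BH. By \eqref{eq:adj}, $\liminf_{x\to\infty}f(x)(\log x)/x=0$. Hence the ratio $\delta\phi/f$ is unbounded at infinity, which no constant boosting factor can achieve.
\end{example}

\subsection{Some remarks on the procedure}\label{sec:remarks}

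\begin{enumerate}
\item The bound \eqref{eq:eproc} and Theorem~\ref{th:free} also hold for suprema over all $t\ge0$. Indeed, take a set that is self-consistent at level $\alpha$ for the infinite horizon. It is self-consistent at any level $\tilde\alpha\in(\alpha,1)$ for all large finite horizons. Apply monotone convergence in $n$, and then let $\tilde\alpha\downarrow\alpha$, using that $T$ is bounded and right-continuous.

\item Suppose that each e-process is inspected at $m$ stopping times of its own, and the largest reading is reported. Setting the processes to zero at all other times gives $y\le m\alpha K_0/K$. So $\ell_K$ in \eqref{eq:B} may be replaced by $\min\{m,\ell_K\}$. At a fixed target level, the correction for $m$ looks is therefore $O(\log m)$, uniformly in $K$.

\item The FDP of a union of two sets is at most the sum of their FDPs. One may therefore run any valid method, such as closed e-BH or closed BY, at level $(1-\varepsilon)\alpha$, and add the discoveries of look-back e-BH with target $\varepsilon\alpha$. We do not claim that look-back e-BH alone dominates the closed procedures.

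\item With $\lambda=6$ and $u=3/4$, the bound \eqref{eq:tail} gives, for e-processes,
\[
\p\big(\FDP_\alpha(\mathbf E^*)\ge\gamma\big)\le(8+0.073\,\ell_K)\frac{\alpha K_0}{\gamma K}.
\]
Under the global null, $\gamma=1$ gives an FDR bound. It is smaller than the bound $\alpha\ell_K$ of \citet{H83} for $K\ge3200$. For $K=10^6$ the two factors are $9.1$ and $14.4$.

\item For the FDR under general configurations, our constants give a gain only for very large $K$. For $K=10^9$, the choice $\lambda=1.3$ and $u=0.3$ gives $B_K(0.1/\ell_K)<0.098$, against $0.1$ for BY. Part of this is unavoidable. Theorem~\ref{th:sharp} below shows that the BY bound has the correct order when $K$ is at most a fixed power of $1/\alpha$.
\end{enumerate}

\section{Theoretical analysis}

\subsection{Two technical lemmas}

The factor $\ell_K$ arises because the rejection threshold can lie at any of about $\log K$ scales, and Markov's inequality is used at each. In a common filtration, the number of null processes that reach a given threshold has an exponential tail, relative to a random normalizer shared by all scales. The largest of $\log K$ variables with exponential tails is at most of order $\log\log K$. The next two lemmas make the tail statement precise.

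For constant $Z_t$, the first lemma is a classical estimate for increasing processes with bounded potential; see \citet{G73}. We need a version with a random normalizer.

\begin{lemma}\label{lem:garsia}
Let $(A_t)_{t=0}^n$ and $(Z_t)_{t=0}^n$ be nonnegative, increasing, integrable and adapted, and put $A_{-1}=0$. Suppose that $\E[A_n-A_{t-1}\mid\cF_t]\le Z_t$ for $t=0,\dots,n$. Then
\[
\E[(A_n-\lambda Z_n)_+]\le\ee^{-\lambda}\E[A_n]\qquad\text{for all }\lambda\ge0.
\]
\end{lemma}

\begin{lemma}\label{lem:count}
Let $(X_{k,t})_{t=0}^n$, $k\in\cN$, be nonnegative adapted processes such that $\sum_{k\in\cN}\sup_\tau\E[X_{k,\tau}]\le a<\infty$. For $x>0$, let
\[
A(x)=x\,\big|\{k\in\cN:\max_{t\le n}X_{k,t}\ge x\}\big|.
\]
There is a random variable $Z\ge0$, not depending on $x$, such that:
\begin{enumerate}[(i)]
\item $\p(Z\ge z)\le a/z$ for $z>0$, and $\E[\min\{1,cZ\}]\le h(ca)$ for $c\ge0$;
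\item $\E[A(x)]\le a$ and $\E[(A(x)-\lambda Z)_+]\le\ee^{-\lambda}\E[A(x)]$ for all $x>0$ and $\lambda\ge0$.
\end{enumerate}
\end{lemma}

The closest earlier result is Proposition 2 of \citet{AS13}. For continuous martingales that sum to one, they bound the variance of the number that reach a fixed level, and they show that a geometric law is extremal. Their conditional estimate of the number of future crossings also underlies Lemma~\ref{lem:count}.

\subsection{FDR of e-BH for running maxima}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:count} to $X_{k,t}=T(\alpha E_{k,t})/K$. Write $X_k^*=\max_tX_{k,t}$, which equals $T(\alpha E_k^*)/K$, and let $W=\sup_{x>0}A(x)$.

If $R$ is self-consistent for $\mathbf E^*$ and $|R|=r$, then $X_k^*\ge1/r$ for all $k\in R\cap\cN$. Hence $|R\cap\cN|/r\le A(1/r)$, and so
\begin{equation}\label{eq:W}
\FDP_\alpha(\mathbf E^*)\le\min\{1,W\}.
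\end{equation}

Define
\[
D=\int_0^\infty(A(x)-\lambda Z)_+\frac{\d x}{x}.
\]
Since $\int_0^\infty A(x)x^{-1}\d x=\sum_{k\in\cN}X_k^*$, Tonelli's theorem and Lemma~\ref{lem:count}(ii) give
\begin{equation}\label{eq:D}
\E[D]\le\ee^{-\lambda}y.
\end{equation}

The supremum $W$ is attained at some $x_0>0$; if $W>0$, then $x_0$ is one of the $X_k^*$. Lowering a threshold cannot reduce the number of processes that reach it, so $A(vx_0)\ge vW$ for $v\in(0,1]$. Restricting the integral defining $D$ to $[ux_0,x_0]$ yields
\begin{equation}\label{eq:path}
D\ge\int_u^1(vW-\lambda Z)\frac{\d v}{v}=(1-u)W-\lambda Z\log(1/u).
\end{equation}
It follows that
\[
\min\{1,W\}\le\min\{1,\kappa(u)\lambda Z\}+\frac{D}{1-u}.
\]
Taking expectations and using \eqref{eq:W}, \eqref{eq:D} and Lemma~\ref{lem:count}(i) proves \eqref{eq:main}.

Next, if $W\ge\gamma$ and $\lambda Z<u\gamma$, then \eqref{eq:path} gives $D\ge\gamma(1-h(u))$. Therefore
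\[
\p(W\ge\gamma)\le\p(\lambda Z\ge u\gamma)+\p\big(D\ge\gamma(1-h(u))\big).
\]
Now \eqref{eq:tail} follows from Lemma~\ref{lem:count}(i), \eqref{eq:D} and Markov's inequality.

Each $X_k^*$ takes values in $\{0\}\cup\{1/r:r\in\cK\}$, and exactly $rA(1/r)$ of the null ones are at least $1/r$. Thus
\[
\sum_{k\in\cN}X_k^*=A(1/K)+\sum_{r=1}^{K-1}\left(\frac1r-\frac1{r+1}\right)rA(1/r)=A(1/K)+\sum_{r=1}^{K-1}\frac{A(1/r)}{r+1}.
\]
Since $\E[A(x)]\le a$, we get $y\le a\ell_K$.

For e-processes, $T(x)\le x$ gives $a\le\alpha K_0/K$. The right side of \eqref{eq:main} is increasing in $a$ and $y$, which proves \eqref{eq:eproc}. At level $\beta_K(\alpha)$, the bound \eqref{eq:eproc} is at most $B_K(\beta_K(\alpha))\le\alpha$.
\end{proof}

\subsection{Optimality results}

Let $\FDR^*(\alpha,K)$ be the supremum of the FDR of $\cG(\alpha)$ applied to $\mathbf E^*$. The supremum is over all horizons, filtered probability spaces, null sets and e-processes. It is increasing in $\alpha$, because e-processes can be scaled down. Define
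\[
\Lambda=\Lambda(\alpha,K)=\log\left(\ee+\frac{\ell_K}{\log(\ee/\alpha)}\right)>1.
\]
For fixed $\alpha$, we have $\Lambda\sim\log\log K$ as $K\to\infty$.

\begin{theorem}\label{th:sharp}
\begin{enumerate}[(i)]
\item There is a universal constant $c_0>0$ such that, for all $\alpha\in(0,1)$ and $K\ge1$,
\[
c_0\min\{\alpha\ell_K,h(\alpha\Lambda)\}\le\FDR^*(\alpha,K)\le B_K(\alpha)\le\min\{\alpha\ell_K,4h(\alpha\Lambda)\}.
\]
\item As $\Lambda\to\infty$, uniformly in $\alpha$, both $\FDR^*(\alpha,K)$ and $B_K(\alpha)$ equal $(1+o(1))\,h(\alpha\Lambda)$.
\end{enumerate}
The lower bounds hold even if the null processes must be martingales starting at one.
\end{theorem}

In particular, with no correction the worst-case FDR tends to one at every fixed level. The theorem also identifies the best possible correction.

\begin{corollary}\label{cor:level}
Fix $\alpha\in(0,1)$, and let $\alpha'\in(0,1)$ solve $h(\alpha')=\alpha$. As $K\to\infty$,
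\[
\beta_K(\alpha)\sim\sup\{\beta\in(0,1):\FDR^*(\beta,K)\le\alpha\}\sim\frac{\alpha'}{\log\log K}.
\]
\end{corollary}

So look-back e-BH runs at an asymptotically optimal level, which exceeds the BY level by a factor of order $\log K/\log\log K$. The function $h$ and the level $\alpha'$ also appear in the FDR-linking theorem of \citet{S18}. As in that work, they arise from integrating a tail bound as in \eqref{eq:h}.

The order of growth in Theorem~\ref{th:free} is also the best possible.

\begin{proposition}\label{prop:free}
Let $\psi:[0,\infty]\to[0,\infty]$ be increasing, with $\psi(x)/\phi(x)\to\infty$ as $x\to\infty$. For every $\alpha\in(0,1)$, the worst-case FDR of $\cG(\alpha)$ applied to $\psi(E_1^*),\dots,\psi(E_K^*)$ tends to one as $K\to\infty$. This holds even under the global null.
\end{proposition}

\subsection{Comparison with procedures based on p-values}

By Corollary~\ref{cor:level}, the next result applies to $\beta=\beta_K(\alpha)$ for all large $K$. It covers every correction listed in item 3 of Section~\ref{sec:why}, along with any randomized version valid for arbitrary p-values.

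\begin{proposition}\label{prop:p}
Let $\cD$ be a possibly randomized procedure with FDR at most $\alpha\in(0,1)$ for arbitrarily dependent p-values, and let $\beta\in(\alpha/\ell_K,1)$. There is a nonempty set $I\subseteq\cK$ with the following property. At the input
\[
p_k=\beta|I|/K\quad(k\in I),\qquad p_k=1\quad(k\notin I),
\]
the probability that $\cD$ makes any discovery is at most $\alpha/\min\{1,\beta\ell_K\}<1$.
\end{proposition}

At this input, $\cG(\beta)$ applied to $(1/p_k)_{k\in\cK}$ rejects all of $I$, whereas a deterministic $\cD$ rejects nothing.

\begin{remark}
The common filtration is essential. Let $\beta\le1/\ell_K$, and consider a martingale that starts at one and makes fair all-or-nothing bets to reach $K/(\beta r)$ for $r=K,\dots,1$ in turn. Its maximum takes each of these values with probability $\beta/K$, and the maximum determines the path. We can therefore couple $K$ such martingales so that their reciprocal maxima have the joint law used in the proof of Proposition~\ref{prop:p}, with $\beta_0=\beta$. Each is a martingale in its own filtration, and $\cG(\beta)$ has FDR $\beta\ell_K$.
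\end{remark}

\section{Conclusion}

We have extended the FDR guarantee of e-BH under arbitrary dependence from stopped e-processes to e-processes read in hindsight. The main points are as follows.
\begin{enumerate}
\item One inequality contains the bound of \citet{WR22} and reduces its dependence on the advantage of hindsight from linear to logarithmic (Theorem~\ref{th:main}).
\item The correction for running maxima is of order $\log\log K$, with an exact leading constant (Theorem~\ref{th:sharp} and Corollary~\ref{cor:level}).
\item A multiple of $x/\log\log x$ is a valid transform for all $K$, and this order is optimal (Theorem~\ref{th:free} and Proposition~\ref{prop:free}).
\item No procedure valid for arbitrary p-values attains these thresholds (Proposition~\ref{prop:p}).
\end{enumerate}
Two questions remain open. The first is the exact value of $\FDR^*(\alpha,K)$ for moderate $K$, where our constants are not sharp. The second is to describe the admissible procedures based on running maxima, in analogy with the results of \citet{SW26} for e-values.

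\appendix

\section{Remaining proofs}\label{app}

\subsection{Upper bounds}

\begin{proof}[Proof of Lemma~\ref{lem:garsia}]
We may assume $Z_t>0$; otherwise use $Z_t+\varepsilon$ and let $\varepsilon\downarrow0$. Set $C_{-1}=0$ and
\[
C_t=\sum_{s=0}^t\frac{A_s-A_{s-1}}{Z_s}.
\]
For $v\ge0$, define the stopping time $\sigma_v=\min\{t\le n:C_t>v\}$, with $\min\varnothing=\infty$. Let $\zeta_v=Z_{\sigma_v}$ if $\sigma_v\le n$, and $\zeta_v=0$ otherwise. We have $\sigma_v=t$ exactly when $C_{t-1}\le v<C_t$, so
\[
\int_{C_{t-1}}^{C_t}\zeta_v\d v=A_t-A_{t-1}.
\]
Put $U_\lambda=\int_\lambda^\infty\zeta_v\d v$. Then $U_0=A_n$, and
\begin{equation}\label{eq:U}
(A_n-\lambda Z_n)_+\le U_\lambda\le\sum_{t=0}^n(A_n-A_{t-1})\id_{\{\sigma_\lambda=t\}}.
\end{equation}
The first inequality holds because $0\le\zeta_v\le Z_n$. The second holds because $C_{t-1}\le\lambda$ on $\{\sigma_\lambda=t\}$, while $U_\lambda=0$ on $\{\sigma_\lambda=\infty\}$.

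The function $g(\lambda)=\E[U_\lambda]=\int_\lambda^\infty\E[\zeta_v]\d v$ is finite and absolutely continuous. Since $\{\sigma_\lambda=t\}\in\cF_t$, the assumption and \eqref{eq:U} give
\[
g(\lambda)\le\sum_{t=0}^n\E[Z_t\id_{\{\sigma_\lambda=t\}}]=\E[\zeta_\lambda]=-g'(\lambda)
\]
for almost every $\lambda$. Hence $\ee^\lambda g(\lambda)\le g(0)=\E[A_n]$ for all $\lambda\ge0$. The first inequality in \eqref{eq:U} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We pass to Snell envelopes, as \citet{RRLK20} do for a single e-process. Let $M_{k,n}=X_{k,n}$ and
\[
M_{k,t}=\max\{X_{k,t},\E[M_{k,t+1}\mid\cF_t]\},\qquad t<n.
\]
Then $M_k$ is a supermartingale dominating $X_k$, and $\E[M_{k,0}]=\sup_\tau\E[X_{k,\tau}]$. Thus $S_t=\sum_{k\in\cN}M_{k,t}$ is a nonnegative supermartingale with $\E[S_0]\le a$. Let $Z_t=\max_{s\le t}S_s$ and $Z=Z_n$; these are integrable because $n$ is finite.

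Ville's inequality gives $\p(Z\ge z)\le a/z$. By \eqref{eq:h},
\[
\E[\min\{1,cZ\}]=\int_0^1\p(cZ\ge v)\d v\le h(ca),
\]
which proves (i).

Fix $x>0$. Let $\tau_k=\min\{t\le n:X_{k,t}\ge x\}$ and $A_t=x\sum_{k\in\cN}\id_{\{\tau_k\le t\}}$, so that $A_n=A(x)$. We have
\[
A_n-A_{t-1}=x\sum_{k\in\cN}\id_{\{t\le\tau_k\le n\}}\le\sum_{k\in\cN}M_{k,(\tau_k\vee t)\wedge n}.
\]
Optional sampling gives $\E[A_n-A_{t-1}\mid\cF_t]\le S_t\le Z_t$. The case $t=0$ shows that $\E[A(x)]\le a$, and Lemma~\ref{lem:garsia} gives the rest of (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
Put $c=\delta\alpha/K$ and $a=cK_0<1$, and apply Lemma~\ref{lem:count} to $X_{k,t}=cE_{k,t}$. For integers $j\ge0$, let $x_j=\ee^{j/2}$ and $g_j=\log(\ee+j/2)\ge1$.

Let $R$ be self-consistent for $\widetilde{\mathbf E}$, with $|R|=r$. A null $k\in R$ with $E_k'\ge K/(\alpha r)$ satisfies $1/r\le T(\alpha E_k')/K$. These indices therefore contribute at most $K^{-1}\sum_{k\in\cN}T(\alpha E_k')$ to the FDP of $R$.

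Every other null $k\in R$ has $E_k^*\ge x$, where $x$ solves $\phi(x)=1/(cr)$. Here $x>1$, since $cr<1$. Let $j=\lfloor2\log x\rfloor$, so that $x_j\le x$ and $\phi(x)\le\sqrt\ee\,x_j/g_j$. These indices contribute at most
\[
c\,\phi(x)\,|\{k\in\cN:E_k^*\ge x\}|\le\frac{\sqrt\ee}{g_j}A(cx_j)\le2\sqrt\ee\,Z+\sqrt\ee\,\big(A(cx_j)-2g_jZ\big)_+.
\]
They also contribute at most one. Hence, whatever the choice of $R$, their contribution is at most
\[
\min\{1,2\sqrt\ee\,Z\}+\sqrt\ee\sum_{j\ge0}\big(A(cx_j)-2g_jZ\big)_+.
\]
By Lemma~\ref{lem:count}, the expectation of this variable is at most
\[
h(2\sqrt\ee\,a)+\sqrt\ee\,a\sum_{j\ge0}(\ee+j/2)^{-2}\le\sqrt\ee\,\big(2+\ee^{-2}+2\ee^{-1}\big)h(a)\le5h(a).
\]
Here we bounded the sum by its first term plus an integral, and we used $a\le h(a)$.
\end{proof}

\subsection{Lower bounds}

We use a tournament among the null hypotheses. Each round is a discrete, blockwise version of the sequential contest of \citet{AS13}. We repeat it at many scales.

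Fix integers $m\ge2$ and $L\ge1$ with $m^L\le K_0$, and fix $b\in(0,1)$. At time $1$, a uniformly chosen set of $m^L$ nulls is revealed; these are the contestants. Then $L$ rounds are played, each with fresh randomness and each lasting $m$ time steps. A round with $\nu$ contestants runs as follows.
\begin{enumerate}
\item The contestants are split uniformly at random into $m$ ordered blocks of size $\nu/m$, and the partition is revealed.
\item An independent index $G\in\{1,\dots,m\}$ is drawn with $\p(G\ge i)=(1-b)^{i-1}$. For $i=1,\dots,m-1$ in turn, it is revealed whether $G=i$.
\item The members of block $G$ become the contestants of the next round.
\end{enumerate}
After $L$ rounds one champion remains. For $k\in\cN$, let $Y_{k,t}$ be $K_0$ times the conditional probability that $k$ is the champion, given what has been revealed by time $t$. This is a nonnegative martingale, and $Y_{k,0}=1$ by symmetry.

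Call a round \emph{full} if $G=m$. Rounds are full independently, each with probability $(1-b)^{m-1}$. Suppose that the partition and exactly $i-1$ answers have been revealed, all of them negative. Then block $i$ wins the round with conditional probability at least $b$, and its members are equally likely to become champion. In a full round this situation occurs for every $i=1,\dots,m$. Therefore,
\begin{equation}\label{eq:full}
\text{in a full round, each of the $\nu$ contestants has }Y_{k,t}\ge K_0bm/\nu\text{ at some time $t$ of that round.}
\end{equation}

\begin{lemma}\label{lem:lower}
Let $1\le K_0<K$ and $a=\alpha K_0/K$. Take integers $m\ge2$, $d\ge1$ and $J\ge0$, and reals $b\in[1/m,1)$ and $q>1$. Suppose that
\begin{equation}\label{eq:cond}
aq^J\ge1\qquad\text{and}\qquad m^{(J+1)d}\le a(K-K_0).
\end{equation}
Then, with $\pi=1-(1-(1-b)^{m-1})^d$,
\[
\FDR^*(\alpha,K)\ge\frac{\pi}{q}\,\frac{m}{m+1}\,h(abm).
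\]
\end{lemma}

\begin{proof}
Since $a(K-K_0)\le K_0$, we can play the tournament with $L=(J+1)d$. Group the rounds into stages $0,\dots,J$, each consisting of $d$ consecutive rounds.

Let $(V_t)$ be the following martingale, independent of the tournament. It equals one through stage $0$. At the first step of each later stage, it is multiplied by $q$ with probability $1/q$, and by zero otherwise. It makes no other moves. For $k\in\cN$, set $E_{k,t}=V_tY_{k,t}$. As a product of independent martingales, this is a martingale in the joint filtration.

Let $j^*$ be the last stage in which $V$ is positive, and put $\xi=abm\,q^{j^*}$. Then $\xi\ge a$, and $\p(j^*\ge j)=q^{-j}$ for $0\le j\le J$. Given $j^*$, that stage contains a full round with probability $\pi$. On this event, let $\nu\ge m$ be the number of contestants in the first such round. By \eqref{eq:full}, these $\nu$ nulls satisfy
\[
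E_k^*\ge q^{j^*}\frac{K_0bm}{\nu}=\frac{K\xi}{\alpha\nu}\ge\frac{K}{\alpha r},
\qquad\text{where } r=\max\{\nu,\lceil\nu/\xi\rceil\}.
\]
By \eqref{eq:cond}, $r-\nu\le\nu/\xi\le m^L/a\le K-K_0$.

Keep all non-null processes at one during the tournament. On the above event, let $r-\nu$ of them jump to $K/\alpha$ at one final time step. Together with the $\nu$ nulls, they form a self-consistent set. So $\cG(\alpha)$ makes at least $r$ discoveries, of which exactly $r-\nu$ are non-null, and its FDP is at least $\nu/r$. If $\xi\ge1$, then $\nu/r=1$. If $\xi<1$, then $r\le(\nu+1)/\xi$. In both cases $\nu/r\ge\frac{m}{m+1}\min\{1,\xi\}$, and thus
\[
\FDR^*(\alpha,K)\ge\pi\,\frac{m}{m+1}\,\E[\min\{1,\xi\}].
\]

Finally, put $s=abm$ and take $v\in(0,1]$. If $v\le s$, then $\p(\xi\ge v)=1$. Otherwise $j=\lceil\log_q(v/s)\rceil\le J$ by \eqref{eq:cond}, and $\p(\xi\ge v)=q^{-j}\ge s/(qv)$. Integrating over $v$ gives $\E[\min\{1,\xi\}]\ge h(s)/q$.
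\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
\emph{Upper bounds.} By \eqref{eq:eproc}, $\FDR^*(\alpha,K)\le B_K(\alpha)\le\alpha\ell_K$. The definition of $\Lambda$ gives
\[
\ee^{-\Lambda}\alpha\ell_K\le\alpha\log(\ee/\alpha)=h(\alpha)\le h(\alpha\Lambda).
\]
Taking $\lambda=\Lambda$ and $u=1/2$ in \eqref{eq:B} yields $B_K(\alpha)\le(2\log2+2)h(\alpha\Lambda)\le4h(\alpha\Lambda)$. Taking $\lambda=\Lambda+2\log\Lambda$ and $u=1-1/\Lambda$ yields
\[
\frac{B_K(\alpha)}{h(\alpha\Lambda)}\le\kappa(1-1/\Lambda)\left(1+\frac{2\log\Lambda}{\Lambda}\right)+\frac1\Lambda,
\]
and the right side tends to one as $\Lambda\to\infty$.

\emph{The lower bound in (ii).} Note first that
\begin{equation}\label{eq:logK}
\log K\ge\ell_K-1\ge(\ee^\Lambda-\ee-1)\log(\ee/\alpha).
\end{equation}
Fix $\varepsilon\in(0,1/4)$. We apply Lemma~\ref{lem:lower} with $K_0=\lfloor(1-\varepsilon)K\rfloor$, $b=\varepsilon$, $q=1+\varepsilon$ and
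\[
m=\left\lfloor\frac{(1-\varepsilon)\Lambda}{|\log(1-\varepsilon)|}\right\rfloor,\qquad
d=\left\lceil\ee^{(1-\varepsilon)\Lambda}\log(1/\varepsilon)\right\rceil,\qquad
J=\left\lceil\frac{\log(2/\alpha)}{\log q}\right\rceil.
\]
The following statements hold once $\Lambda$ exceeds a constant depending only on $\varepsilon$.

By \eqref{eq:logK}, $K\ge1/\varepsilon$. Hence $a\ge(1-2\varepsilon)\alpha\ge\alpha/2$, and so $aq^J\ge1$. Since $|\log(1-\varepsilon)|\le\varepsilon/(1-\varepsilon)$, we have $bm\ge(1-\varepsilon)^2\Lambda-1\ge1$. Since $K-K_0\ge\varepsilon K$, the second condition in \eqref{eq:cond} follows from
\[
(J+1)d\log m+\log\frac{2}{\alpha\varepsilon}\le\log K.
\]
The left side is at most $C_\varepsilon\log(\ee/\alpha)\,\ee^{(1-\varepsilon)\Lambda}\log\Lambda$, with $C_\varepsilon$ depending only on $\varepsilon$. So this inequality holds by \eqref{eq:logK}.

Also $(1-b)^{m-1}\ge\ee^{-(1-\varepsilon)\Lambda}$, and hence $\pi\ge1-\varepsilon$. Lemma~\ref{lem:lower} and the concavity of $h$ now give
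\[
\frac{\FDR^*(\alpha,K)}{h(\alpha\Lambda)}\ge\frac{1-\varepsilon}{1+\varepsilon}\,\frac{m}{m+1}\,(1-2\varepsilon)\left((1-\varepsilon)^2-\frac1\Lambda\right).
\]
Letting $\Lambda\to\infty$ and then $\varepsilon\downarrow0$ completes the proof of (ii).

\emph{The lower bound in (i).} By (ii), there is a universal $\Lambda_0\ge1$ such that $\FDR^*(\alpha,K)\ge h(\alpha\Lambda)/2$ whenever $\Lambda\ge\Lambda_0$. If $\Lambda<\Lambda_0$, then $h(\alpha\Lambda)\le\Lambda_0h(\alpha)$. It therefore suffices to show that
\begin{equation}\label{eq:small}
\FDR^*(\alpha,K)\ge\tfrac14\min\{\alpha\ell_K,h(\alpha)\}.
\end{equation}

Take $K_0=\lceil K/2\rceil$, so that $a=\alpha K_0/K\in[\alpha/2,\alpha]$. Let $r_0=\min\{K-K_0+1,\lfloor1/a\rfloor\}$. Start all processes at one. At time $1$, one uniformly chosen null jumps to $K_0$, and the other nulls drop to zero. The chosen null then makes fair all-or-nothing bets to reach $K/(\alpha r)$ for $r=r_0,\dots,1$ in turn. This is possible because $K/(\alpha r_0)\ge K_0$.

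It wins the bet for $K/(\alpha r)$ with overall probability $ar$. So for each $r\le r_0$, that bet is the last one won with probability $a$. In that case, let $r-1$ non-nulls jump to $K/\alpha$ at a final time step, which makes the FDP equal to $1/r$. Hence $\FDR^*(\alpha,K)\ge a\ell_{r_0}$.

Since $K-K_0+1\ge K/2$, we have $\ell_{K-K_0+1}\ge\ell_K/2$. Also $\ell_{\lfloor1/a\rfloor}\ge\max\{1,\log(1/a)\}\ge\frac12\log(\ee/\alpha)$. This proves \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
For fixed $c>0$ and $\beta=c/\log\log K$, we have $\Lambda(\beta,K)\sim\log\log K$. By Theorem~\ref{th:sharp}(ii), both $B_K(\beta)$ and $\FDR^*(\beta,K)$ converge to $h(c)$. Both are increasing in $\beta$. The claim follows because $h(c)<\alpha$ for $c<\alpha'$ and $h(c)>\alpha$ for $c>\alpha'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
For large $K$, play the tournament with $K_0=K$, $b=1/2$, $m=\lfloor\log\log K\rfloor$ and $L=\lfloor\log K/(2\log m)\rfloor$. Set $E_{k,t}=Y_{k,t}$. Since $L\,2^{-m}\ge L(\log K)^{-\log2}\to\infty$, some round is full with probability tending to one.

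Such a round has $\nu\in[m,\sqrt K]$ contestants. By \eqref{eq:full}, each of them has $E_k^*\ge x$, where $x=Km/(2\nu)\in[\sqrt K,K]$. Moreover,
\[
\frac{\nu\psi(x)}{K}=\frac m2\,\frac{\psi(x)}{x}\ge\frac{m}{2\log(\ee+\log K)}\inf_{\sqrt K\le z<\infty}\frac{\psi(z)}{\phi(z)}\longrightarrow\infty.
\]
For large $K$, these contestants therefore form a self-consistent set at level $\alpha$ for the transformed maxima. All hypotheses are null, so the FDP is then one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:p}]
We use the classical extremal configuration for the inequality of \citet{H83}. Let $\beta_0=\min\{\beta,1/\ell_K\}$. For each $r\in\cK$, with probability $\beta_0/r$ let $I$ be a uniformly chosen subset of size $r$. With the remaining probability $1-\beta_0\ell_K$, let $I=\varnothing$. Set $P_k=\beta|I|/K$ for $k\in I$, and $P_k=1$ otherwise.

Then $\p(P_k=\beta r/K)=\beta_0/K\le\beta/K$ for each $r$, so every $P_k$ is a p-value. Under the global null, the FDR of $\cD$ is the probability that it makes a discovery. Hence
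\[
\alpha\ge\beta_0\ell_K\min_{I_0\ne\varnothing}\p(\cD\text{ makes a discovery}\mid I=I_0).
\]
Since $\beta_0\ell_K=\min\{1,\beta\ell_K\}$, a minimizing set $I_0$ has the required property.
\end{proof}

\end{document}
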